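\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cd}{cd}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{\Large\bfseries Haj\'os' cycle decomposition conjecture\\[2pt]
for graphs of maximum degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haj\'os conjectured that a simple graph on $n$ vertices with all degrees
even is an edge-disjoint union of at most $\floor{(n-1)/2}$ cycles. For
maximum degree four this has been known since 1987. We prove the
conjecture for maximum degree six, and hence for all $6$-regular graphs.
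In a smallest counterexample, a maximum cardinality search leaves a
subdivision of $K_4$ or of a wheel. Four of its branch vertices are
pairwise joined by three paths through the searched part. We use these
paths to find two cycles whose deletion lets us suppress four vertices
without creating parallel edges.
\end{abstract}
\noindent\textbf{Keywords:} cycle decomposition; Haj\'os' conjecture;
Eulerian graph; maximum degree; subdivision.

\section{Introduction}\label{sec:intro}
Unless we speak of a multigraph, a graph is simple and has a finite
nonempty vertex set. Undefined terms are as in Diestel~\cite{Diestel}.
A graph is \emph{even} if all its degrees are even. A \emph{cycle
decomposition} of an even graph $G$ is a partition of $E(G)$ into edge
sets of cycles. We write $\cd(G)$ for the fewest cycles in such a
partition. Haj\'os' conjecture asserts that
\[
 \cd(G)\le\floor{(|V(G)|-1)/2}
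\]
for every even graph $G$. Lov\'asz~\cite{Lovasz} recorded it in 1968 with
the bound $|V(G)|/2$, and Dean~\cite{Dean} showed that the two forms are
equivalent.

Our result settles the case of maximum degree six.
\begin{theorem}\label{thm:main}
Let $G$ be an even graph with $\Delta(G)\le6$. Then
\begin{equation}\label{eq:main}
 \cd(G)\le\floor{(|V(G)|-1)/2}.
\end{equation}
\end{theorem}
The bound is attained for every order $n\ge3$. For odd $n$, take a chain
of $(n-1)/2$ triangles in which consecutive triangles share a cut vertex.
For even $n$, subdivide an edge of such a chain. It is also attained
by $K_7$.

Granville and Moisiadis~\cite{GM} and Favaron and Kouider~\cite{FK} proved
the conjecture for maximum degree four. It is also known for planar
graphs; see Seyffarth~\cite{Seyffarth}. Fan and Xu~\cite{FanXu} extended
both results by reducing any counterexample to one with at most one vertex
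of degree less than six. They deduced the conjecture for projective-planar
graphs and for graphs with no $K_6-e$ minor. Fuchs, Gellert, and
Heinrich~\cite{FGH} found reductions for two vertices of degree six with
at least four common neighbors, and settled pathwidth at most six.
Heinrich, Natale, and Streicher~\cite{HNS} checked all graphs of order at
most twelve. Gir\~ao, Granet, K\"uhn, and Osthus~\cite{GGKO} obtained the
bound $n/2+o(n)$ when the minimum degree is linear in $n$. A bound $O(n)$
for all even graphs follows from the recent resolution of the
Erd\H{o}s--Gallai conjecture; see~\cite{OpenAI}. As far as we know,
\eqref{eq:main} was open even for $6$-regular graphs. In such a graph no
two vertices need have more than one common neighbor. The conjecture for
larger maximum degree is not settled here.

We delete two cycles and suppress four vertices. Blanch\'e, Bonamy, and
Bonichon~\cite{BBB} used a reduction of this form, with two paths, for
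Gallai's conjecture in planar graphs. Zhang, Liu, and Hong~\cite{ZLH}
applied it to $K_5$-minor-free graphs by placing the four vertices in a
highly connected part. As in~\cite{ZLH}, we look for four well-connected
vertices, and we avoid a parallel edge by including the existing edge in
the deleted subgraph. We find the vertices by maximum cardinality
search~\cite{TY}. The connectivity given by such orderings goes back to
Mader~\cite{Mader}, Nagamochi and Ibaraki~\cite{NI}, and Frank, Ibaraki,
and Nagamochi~\cite{FIN}. Our subdivision is related to the nonseparating
$K_4$ subdivisions of Kriesell~\cite{Kriesell}. We prove the versions that
we need. Apart from textbook facts, only the theorem of Fan and Xu is used
without proof.

We begin with a smallest counterexample in which all vertices but one have
degree six (Section~\ref{sec:small}). We split it into a connected graph
$D$ and a part containing a subdivision of $K_4$ or of a wheel. Four
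branch vertices of this subdivision have three neighbors each in $D$
(Section~\ref{sec:structure}). Two suitable paths between these four
triples would complete the reduction (Section~\ref{sec:routing}). Such
paths exist unless three of the triples coincide
(Section~\ref{sec:overlap}). In that case we may also suppress vertices of
the common triple (Sections~\ref{sec:equal} and~\ref{sec:proof}).

\subsection{Notation}
A \emph{pair} is a set $xy=\{x,y\}$ of two vertices. It is an edge or a
nonedge, and two pairs are \emph{alike} if both are edges or both are
nonedges. A set of three pairwise adjacent vertices is a \emph{triangle}.
A path may consist of one vertex, and is then \emph{trivial}. We write
paths and cycles by listing their vertices and subpaths in order. Two
paths \emph{pair up} $k_1,k_2,k_3,k_4$ if, after permuting the indices,
one joins $k_1$ to $k_2$ and the other joins $k_3$ to $k_4$. The vertices
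$k_i$ need not be distinct.

The wheel $W_4$ consists of a $4$-cycle, its \emph{rim}, and a
\emph{center} adjacent to the four rim vertices. In a subdivision of a
graph, the original vertices are the \emph{branch vertices} and the paths
replacing the edges are the \emph{branches}. \emph{Suppressing} a vertex
of degree two is the inverse of subdividing an edge.

A \emph{smallest counterexample} is an even graph of maximum degree at
most six that fails \eqref{eq:main} and has least possible order. This
order is denoted by $n$.

\section{A smallest counterexample}\label{sec:small}
\subsection{Vertices of degree less than six}
For a loopless multigraph $M$, let $\mu(M)$ be the number of edges of $M$
minus the number of edges of its underlying simple graph. In a multigraph,
two parallel edges form a cycle. A \emph{reduction} of $M$ is a multigraph
with at least one vertex obtained by a sequence of the following
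operations.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Delete the edges of a cycle.
\item Delete an isolated vertex.
\item Suppress a vertex of degree two with two distinct neighbors.
\item Delete a vertex of degree four with distinct neighbors $a,b,c,d$,
where $a,b$ are adjacent and $c,d$ are not, and add new edges $ab$ and
$cd$.
\end{enumerate}

\begin{theorem}[Fan and Xu~\cite{FanXu}]\label{thm:FX}
Let $M$ be an even loopless multigraph with
$\cd(M)>(|V(M)|+\mu(M)-1)/2$. Then $M$ has a reduction $M'$ such that
$\cd(M')>(|V(M')|+\mu(M')-1)/2$ and
\[
 \mu(M')+|\{v:d_{M'}(v)<6\}|\le1.
\]
\end{theorem}
The statement is also given in~\cite[Theorem 3.4]{LaiLiu}.

\begin{lemma}\label{lem:regular}
If Theorem~\ref{thm:main} fails, then some smallest counterexample is
connected and has a vertex $z$ such that all other vertices have degree
six.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:FX} to a smallest counterexample. The four
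operations keep all degrees even. They increase neither a degree nor
$|V|+\mu$. If $\mu(M')=1$, subdivide one of the two parallel edges. We
obtain a simple counterexample on $|V(M')|+\mu(M')\le n$ vertices, with at
most one vertex of degree less than six. It is connected, since otherwise
\eqref{eq:main} would follow by summing over its components.
\end{proof}

Until the end of Section~\ref{sec:equal} we assume that
Theorem~\ref{thm:main} fails, and we fix such a counterexample $G$ and
such a vertex $z$. Note that $n\ge7$.

\subsection{Deleting two cycles}
\begin{lemma}\label{lem:delete}
There are no edge-disjoint cycles $C_1,C_2$ in $G$ such that
$G-E(C_1\cup C_2)$ is a subdivision of a simple graph on $n-4$ vertices.
\end{lemma}
\begin{proof}
Such a graph $G'$ is even and has maximum degree at most six. Subdividing
edges does not change $\cd$. Hence
$\cd(G)\le\cd(G')+2\le\floor{(n-5)/2}+2=\floor{(n-1)/2}$.
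\end{proof}

\section{Four roots and their neighbors}\label{sec:structure}
We use the following standard fact. It holds because an edge-maximal graph
without a $K_4$ subdivision is built by pasting triangles along
edges~\cite[Section 7.3]{Diestel}.

\begin{lemma}\label{lem:dirac}
A graph with at least four vertices and no $K_4$ subdivision has two
nonadjacent vertices of degree at most two.
\end{lemma}
In particular, minimum degree three forces a $K_4$ subdivision.

\subsection{Finding a frame}
A \emph{frame} in a graph $H$ is a $K_4$ subdivision whose four branch
vertices have degree three in $H$, or a $W_4$ subdivision whose four
branch vertices on the rim have degree three in $H$. These four vertices
are the \emph{roots}. Every edge of $H$ at a root belongs to the frame.

\begin{lemma}\label{lem:frame}
Let $H$ contain a $K_4$ subdivision and a vertex of degree at most three.
Suppose that every vertex of degree at most three lies in every $K_4$
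subdivision of $H$. Then $H$ has a frame.
\end{lemma}
\begin{proof}
Use induction on $|V(H)|$. No vertex has degree less than two. Suppose
that $v$ has exactly two neighbors $p,q$. A $K_4$ subdivision contains
$pvq$. It does not contain $pq$, since each of its cycles has at least
three branch vertices. If $pq$ were an edge, it could therefore replace
$pvq$, and $v$ would be avoided. So suppressing $v$ gives a simple graph
$H'$. It has a vertex of degree at most three, since otherwise $H-v$ would
have minimum degree at least three. Thus $H'$ satisfies the hypotheses,
and a frame in $H'$ gives one in $H$.

Now let $H$ have minimum degree three. A cubic component contains a $K_4$
subdivision, which is a frame. So assume that some vertex $h$ of degree at
least four has a neighbor of degree three. Let $Z$ be the set of all such
neighbors of $h$. Take $x\in Z$, with neighbors $h,s,t$.

The graph $H-x$ has no $K_4$ subdivision, and only $s,t$ can have degree
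at most two in it. By Lemma~\ref{lem:dirac}, they are nonadjacent and have
degree three in $H$. The two neighbors of $s$ in $H-x$ are adjacent.
Otherwise we could suppress $s$ in $H-x$, leaving $t$ as the only vertex
of degree at most two.

The graph $H-s$ has no $K_4$ subdivision either. If $ht$ is a nonedge,
suppress $x$ in $H-s$. Only the two other neighbors of $s$ can then have
degree at most two, and they are adjacent. This contradicts
Lemma~\ref{lem:dirac}. All these graphs have at least four vertices, since
$h$ has degree at least three in them. Hence $t\in Z$, and by symmetry
$s\in Z$.

Thus $H[Z]$ is $2$-regular and has no triangle. A cycle of $H[Z]$ and four
edges from it to $h$ form a frame.
\end{proof}

\subsection{Ordering the vertices}
We choose vertices $v_1=z,v_2,\ldots$ in turn. Put
$A_j=\{v_1,\ldots,v_j\}$. For $y\notin A_j$, let $\ell_j(y)$ be the number
of neighbors of $y$ in $A_j$. For $j\ge1$, the degree of $y$ in $G-A_j$ is
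$6-\ell_j(y)$. We keep a $K_4$ subdivision in $G-A_j$ at every step. There
is one for $j=1$, since $G-z$ has minimum degree at least five.

If $\ell_j(y)\le2$ for all $y\notin A_j$, choose $v_{j+1}$ to maximize
$\ell_j$. Then $G-A_{j+1}$ has minimum degree at least three, so it
contains a $K_4$ subdivision. Otherwise choose $v_{j+1}$ so that
$\ell_j(v_{j+1})\ge3$ and some $K_4$ subdivision of $G-A_j$ avoids it. If
there is no such vertex, stop and put $m=j$. In both kinds of step,
\begin{equation}\label{eq:greedy}
 \ell_j(v_{j+1})\ge\min\{\ell_j(y),3\}
 \qquad(0\le j<m,\ y\notin A_j).
\end{equation}
Since $G$ is connected, so is $G[A_j]$ for $1\le j\le m$.

Put $D=G[A_m]$. By Lemma~\ref{lem:frame}, the graph $G-A_m$ has a frame.
Fix one, with roots $u_1,u_2,u_3,u_4$. Each set
\[
 N_i=N_G(u_i)\cap V(D)
\]
has exactly three vertices. We call $N_1,\ldots,N_4$ the \emph{triples}.
The bound on the maximum degree gives
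\begin{equation}\label{eq:degree}
 d_D(v)+|\{i:v\in N_i\}|\le6\qquad(v\in V(D)).
\end{equation}

\subsection{Paths between the triples}
\begin{lemma}\label{lem:separate}
Let $L$ consist of $D$, some of the roots, and the edges from these roots
to $D$. Let $S\subseteq V(D)$ with $|S|\le2$, and let $0\le j\le m$. Let
$Y_j$ be the vertex set of the component of $L-S$ containing the last
vertex of $A_j\setminus S$. If $A_j\subseteq S$, put $Y_j=\varnothing$.
Then
\[
 \ell_j(y)\le|S\cap A_j|
 \qquad\text{for all }y\in V(L)\setminus(A_j\cup S\cup Y_j).
\]
\end{lemma}
\begin{proof}
Use induction on $j$. The case $j=0$ is clear. If $v_j\in S$, then
$Y_j=Y_{j-1}$ and the right side grows by one, so the bound is kept.

Suppose that $v_j\notin S$. Then $y$ and $v_j$ lie in different components
of $L-S$. Hence $\ell_j(y)=\ell_{j-1}(y)$, and one of $y,v_j$ is outside
$Y_{j-1}$. If it is $y$, apply induction. If it is $v_j$, induction gives
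$\ell_{j-1}(v_j)\le|S\cap A_{j-1}|\le2$. Then
$\ell_{j-1}(y)\le\ell_{j-1}(v_j)$ by \eqref{eq:greedy}.
\end{proof}

\begin{theorem}\label{thm:structure}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item For $i\ne j$, the graph $D$ has three disjoint paths from $N_i$
to $N_j$.
\item Some $2$-connected block $B$ of $D$ contains at least two vertices
of each triple.
\end{enumerate}
\end{theorem}
\begin{proof}
If (a) fails, Menger's theorem gives a set $S$ of at most two vertices
meeting every $N_i$--$N_j$ path of $D$. Apply Lemma~\ref{lem:separate}
with the roots $u_i,u_j$. They lie in different components of $L-S$, so
one of them is outside $Y_m$. This root has at most two neighbors in $D$,
a contradiction.

For (b), let $j$ be least such that $A_j$ contains two vertices of some
triple. Then $j<m$, and each triple has at least two vertices among
$v_j,\ldots,v_m$. By \eqref{eq:greedy}, each of $v_{j+1},\ldots,v_m$ has
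at least two earlier neighbors. Since $D-v_m$ is connected, $v_m$ lies in
just one block $B$, and $B$ is $2$-connected.

Suppose that one of $v_j,\ldots,v_m$ is outside $B$. Then some vertex $w$
separates it from $v_m$ in $D$. Choose $j\le\alpha<\beta\le m$ so that
$v_\alpha,v_\beta$ lie in different components of $D-w$ and $\beta-\alpha$
is least. Then $v_\alpha$ is the last vertex of
$A_{\beta-1}\setminus\{w\}$. Lemma~\ref{lem:separate}, with $L=D$ and
$S=\{w\}$, gives $\ell_{\beta-1}(v_\beta)\le1$, a contradiction.
\end{proof}

We call the three paths in (a) \emph{links}. A link meets each of the two
triples only in the corresponding end. A common vertex of the triples is a
trivial link. In particular, if $N_i=\{a,b,c\}$ and $N_j=\{a,b,d\}$ with
$c\ne d$, then the third link is a $c$--$d$ path in $D-\{a,b\}$.

\section{Completing the frame to two cycles}\label{sec:routing}
\subsection{Routes and routings}
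Choose $k_i\in N_i$ for each $i$. The \emph{remaining pair} of $u_i$ is
\[
 e_i=N_i\setminus\{k_i\}.
\]
A \emph{routing} is such a choice together with two edge-disjoint paths of
$D$ that pair up $k_1,\ldots,k_4$, where $e_1,\ldots,e_4$ are distinct and
each is a nonedge or an edge of one of the paths. The two paths may share
vertices.

A \emph{route} for $\{i,j\}$ is a choice of $k_i,k_j$ together with a
$k_i$--$k_j$ path of $D$, where $e_i\ne e_j$ and each of them is a nonedge
or an edge of this path. Thus edge-disjoint routes for $\{1,2\}$ and
$\{3,4\}$ form a routing if their four remaining pairs are distinct.

\begin{lemma}\label{lem:cycles}
Let $k_i\in N_i$, and let $P,Q$ be edge-disjoint paths of $D$ that pair up
$k_1,\ldots,k_4$. Then the frame, $P$, $Q$, and the four edges $u_ik_i$
together form two edge-disjoint cycles. Consequently there is no routing.
\end{lemma}
\begin{proof}
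Extend $P,Q$ by the edges $u_ik_i$ to paths $P^*,Q^*$ between roots. Write
$[ij]$ for the branch from $u_i$ to $u_j$. In a wheel, number the roots in
rim order, and write $[ih]$ and $[hi]$ for the branch between $u_i$ and
the center. Up to symmetry, the cycles are as follows.
\begin{center}\small
\begin{tabular}{llll}
\toprule
Frame&Ends of $P^*$&First cycle&Second cycle\\\midrule
$K_4$&$u_1,u_2$&$P^*[23][34][41]$&$[12][24]Q^*[31]$\\
$W_4$&$u_1,u_2$&$P^*[23][34][4h][h1]$&$[12][2h][h3]Q^*[41]$\\
$W_4$&$u_1,u_3$&$P^*[34][4h][h2][21]$&$Q^*[41][1h][h3][32]$\\
\bottomrule
\end{tabular}
\end{center}
After their edges are deleted, the neighborhood of $u_i$ is $e_i$. In a
routing, these four pairs are distinct and none is an edge of the
remaining graph. Suppressing the roots would then contradict
Lemma~\ref{lem:delete}.
\end{proof}

\subsection{Edge-disjoint triangles}
\begin{lemma}\label{lem:triangles}
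Let $J$ be a connected graph. Let each of $X_1,\ldots,X_4$ be a single
vertex or a triangle of $J$, with $|X_i\cap X_j|\le1$ for $i\ne j$. There
are vertices $k_i\in X_i$ and two edge-disjoint paths of $J$ that pair
them up, such that $X_i\setminus\{k_i\}$ is an edge of one of the paths
whenever $X_i$ is a triangle.
\end{lemma}
\begin{proof}
Delete the edges of the triangles $X_i$. For each $i$, add a new vertex
$w_i$ with neighborhood $X_i$. The resulting graph is connected. Pair up
$w_1,\ldots,w_4$ by two paths of least total length. They are
edge-disjoint, since a common edge could be deleted from both and the four
pieces rejoined. So they use one or three edges at each $w_i$.

If $X_i=\{x\}$, delete $w_i$ and put $k_i=x$. Now let $X_i=\{x,y,y'\}$,
where one path ends with $xw_i$. If the other path contains $yw_iy'$,
replace this section by $yy'$, delete $xw_i$, and put $k_i=x$. Otherwise
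replace $xw_i$ by $xyy'$ and put $k_i=y'$. Neither $y$ nor $y'$ was on
this path, by minimality.

The edges of $X_i$ are used only in the step at $w_i$, so the paths stay
edge-disjoint. A vertex could be repeated only if it were added at both
ends of one path, say at $w_i$ and $w_j$. It would then lie in
$X_i\cap X_j$, so the original path had length two. Its middle vertex
would be a second vertex of $X_i\cap X_j$, which is impossible.
\end{proof}

Taking $J=D$, we see that a routing would exist under the following
condition.
\begin{itemize}
\item[$(*)$] The triples that are triangles are pairwise edge-disjoint,
and distinct nonedges $e_i\subseteq N_i$ can be chosen in the other
triples.
\end{itemize}

\subsection{A route between two triples}
\begin{lemma}\label{lem:route}
Let $i\ne j$, and let $\Pi$ be a set of pairs with at most one member in
each of $N_i,N_j$. If $N_i=N_j$, suppose also that this triple contains
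two alike pairs outside $\Pi$. Then there is a route for $\{i,j\}$ with
$e_i,e_j\notin\Pi$.
\end{lemma}
\begin{proof}
Suppose first that $N_i=N_j$, with alike pairs $wx,wy$ outside $\Pi$. Use
$xwy$ if they are edges, and any $x$--$y$ path if they are nonedges.

Now let $N_i\ne N_j$. In each triple fix two \emph{allowed} pairs outside
$\Pi$. A triple with allowed pairs $wx,wy$ has two \emph{starts}, given by
the following table. Their last vertices are its \emph{exits}.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Allowed pairs&Starts&Exits\\\midrule
$wx,wy$ nonedges&$x$ and $y$&$x,y$\\
$wx$ an edge, $wy$ a nonedge&$x$ and $xw$&$x,w$\\
$wx,wy$ edges&$xwy$ and $ywx$&$y,x$\\
\bottomrule
\end{tabular}
\end{center}
Choose the first vertex of a start as $k_i$ or $k_j$. The remaining pair
is then allowed, and it is a nonedge or an edge of the start. Note that
\begin{equation}\label{eq:middle}
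 \text{a vertex that is on a start but is not an exit lies on two
 allowed edges.}
\end{equation}
Each triple has two exits, so one of the three links has exits at both
ends. Choose such a link, a trivial one if possible. Together with the two
starts it forms a walk $T$.

\emph{Case 1: $|N_i\cap N_j|\le1$.}
If $T$ is a path, it is the required route. Otherwise the chosen link is
nontrivial and both starts contain a common vertex $s$. So $s$ is not an
exit of one triple, say $N_i$. Write $N_i=\{s,x,y\}$ and
$N_j=\{s,x',y'\}$, with links $L_x$ from $x$ to $x'$ and $L_y$ from $y$ to
$y'$. By \eqref{eq:middle}, $sx$ and $sy$ are allowed edges. The start in
$N_j$ contains $s$ and ends elsewhere, so it has an allowed edge at $s$,
say $sx'$. Use $xL_xx'syL_yy'$. Its remaining pairs are $sy$ and $sx'$.

\emph{Case 2: $N_i=\{p,q,r\}$ and $N_j=\{p,q,s\}$.}
Let $R$ be the link between $r$ and $s$. Call $e\subseteq N_i$ and
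$e'\subseteq N_j$ \emph{mates} if $e'$ arises from $e$ by replacing $r$
with $s$. In particular, $pq$ is its own mate.

If distinct nonedges are allowed in $N_i$ and in $N_j$, take them as
$e_i,e_j$ and use any $k_i$--$k_j$ path. Suppose next that two edges that
are not mates are allowed in $N_i$ and in $N_j$. Up to symmetry they are
$rq,sp$ or $rq,pq$. Use $psRrq$ or $pqrRs$, respectively. So assume that
neither of these occurs.

If the two allowed pairs of one triple are alike, then both allowed pairs
of the other triple are of the opposite kind. One of the two starts in $T$
is then trivial, and $T$ is a route.

Otherwise each triple has one allowed edge and one allowed nonedge. Both
nonedges are $pq$, and the edges are mates, say $rq$ and $sq$. Take a
shortest path from $p$ to the cycle $qrRsq$. By symmetry it does not end
at $s$. Continue along the cycle through the edge $rq$ until $s$ is
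reached. This is a route with $e_i=rq$ and $e_j=pq$.
\end{proof}

\section{Overlapping triples}\label{sec:overlap}
Two triples \emph{overlap} if they share at least two vertices. We call
$\{i,j\}$ \emph{tight} if $N_i,N_j$ overlap, with two exceptions:
\begin{itemize}[itemsep=1pt]
\item $N_i=N_j$ and this triple contains no edge;
\item $N_i=\{a,b,c\}$ and $N_j=\{a,b,d\}$ with $c\ne d$, where $ca$ is the
only edge in $N_i$ and $db$ is the only edge in $N_j$.
\end{itemize}
Let $\Pi_{ij}$ be the set of pairs contained in $N_i$ or in $N_j$. The
lemmas of this section hold for every numbering of the roots.

\subsection{Extending a route}
Given a route $Q$ for $\{3,4\}$, call a pair \emph{open} if it is a
nonedge or an edge of $Q$. Otherwise call it \emph{closed}. Thus a closed
pair is an edge that a second path may use.

\begin{lemma}\label{lem:open}
Let $Q$ be a route for $\{3,4\}$. One cannot choose $k_1,k_2$ so that
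$e_1,e_2$ are open, the pairs $e_1,\ldots,e_4$ are distinct, and either
$k_1=k_2$ or $k_1k_2$ is an edge other than $e_3,e_4$.
\end{lemma}
\begin{proof}
If $k_1=k_2$ or $k_1k_2$ is closed, take this vertex or edge as the second
path. If $k_1k_2$ is an edge of $Q$, delete it and take the two pieces of
$Q$. The deleted edge is none of the $e_i$. Either way we have a routing,
contrary to Lemma~\ref{lem:cycles}.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\{1,2\}$ be tight, and let $Q$ be a route for $\{3,4\}$ with
$e_3,e_4\notin\Pi_{12}$. Then $N_1,N_2$ are distinct triangles, and $Q$
avoids $N_1\cup N_2$.
\end{lemma}
\begin{proof}
Suppose that $N_1=N_2$. Two closed edges in this triple would form a route
for $\{1,2\}$, and hence a routing with $Q$. So at most one pair is
closed. Choose an edge $k_1k_2$ in the triple, a closed one if possible.
The other two pairs are open, contrary to Lemma~\ref{lem:open}.

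Hence $N_1=\{a,b,c\}$ and $N_2=\{a,b,d\}$ with $c\ne d$. Suppose that one
of $ca,cb,da,db$ is open, say $cb$. Lemma~\ref{lem:open} with $k_1=k_2=a$
shows that $db$ is closed. If $da$ is closed, the path $adb$ completes a
routing, with $e_1=cb$ and $e_2=da$. So $da$ is open, and by symmetry $ca$
is closed. Apply Lemma~\ref{lem:open} with
\[
 (k_1,k_2)=(a,b),\quad(c,b),\quad(a,d),
\]
in this order. It shows that $ab$, $cb$, and $da$ are nonedges. But then
$\{1,2\}$ is not tight.

Thus $ca,cb,da,db$ are closed. If $ab$ is open, the path $cbda$ completes
a routing, with $e_1=ab$ and $e_2=db$. So $ab$ is closed, and both triples
are triangles. Each of $a,b$ has three closed edges and two edges to
$u_1,u_2$. The path $u_3Qu_4$ would need two more edges there, so $Q$
avoids $a$ and $b$.

Finally, suppose that $Q$ meets $\{c,d\}$. By symmetry, let $c$ be the
first such vertex on $Q$ from $k_3$. Then $k_3Qcbda$ and $acQk_4$ form a
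routing, with $k_1=k_2=a$. This is impossible.
\end{proof}

\subsection{Two triangles with a common edge}
\begin{lemma}\label{lem:tight}
If $\{1,2\}$ is tight, there is no route for $\{3,4\}$ with
$e_3,e_4\notin\Pi_{12}$.
\end{lemma}
\begin{proof}
Let $Q$ be such a route. By Lemma~\ref{lem:extend}, $N_1=\{a,b,c\}$ and
$N_2=\{a,b,d\}$ are distinct triangles avoided by $Q$. If $N_3$ contained
a pair of $\Pi_{12}$, then $k_3$ would be its third vertex and $e_3$ would
be that pair. The same holds for $N_4$. Hence
$\Pi_{12}\cap\Pi_{34}=\varnothing$.

Let $R$ be the link from $c$ to $d$. Then $P=abcRd$ is a route for
$\{1,2\}$, with $e_1=bc$ and $e_2=ab$.

Suppose that $\{3,4\}$ is tight. Apply Lemma~\ref{lem:extend} to $P$. It
shows that $N_3=\{a',b',c'\}$ and $N_4=\{a',b',d'\}$ are distinct
triangles avoided by $P$. Define the route $P'=a'b'c'R'd'$ in the same way
as $P$. By the same lemma, it avoids $N_1\cup N_2$. Since $P,P'$ do not
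form a routing, $R$ meets $R'$. By Lemma~\ref{lem:triangles}, two
edge-disjoint paths in $R\cup R'$ pair up $c,d,c',d'$. They avoid the four
distinct vertices $a,b,a',b'$. Extend them by $cba$ and $c'b'a'$. This
gives a routing.

Now suppose that $\{3,4\}$ is not tight. Since $P,Q$ do not form a
routing, $R$ meets $Q$. Let $J$ be the component of $D-\{a,b\}$ containing
them. For $i\in\{3,4\}$ we have $k_i\in V(J)$. If $e_i$ is an edge, then
it lies on $Q$, and so $N_i\subseteq V(J)$. If $N_i$ is a triangle, put
$X_i=N_i$. Otherwise change $k_i$ within $J$, if necessary, so that $e_i$
is a nonedge, and put $X_i=\{k_i\}$. We can keep $e_3\ne e_4$, since each
of $N_3,N_4$ has at least two nonedges if they overlap. Apply
Lemma~\ref{lem:triangles} in $J$ to $\{c\},\{d\},X_3,X_4$, and extend the
end $c$ by $cba$. Again we have a routing.
\end{proof}

\subsection{Three of the triples coincide}
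\begin{proposition}\label{prop:three}
At least three of $N_1,N_2,N_3,N_4$ are equal.
\end{proposition}
\begin{proof}
Suppose not. We obtain a contradiction in each of five cases.

\emph{Case 1: $N_1=N_2$, and this triple contains an edge.}
Then $\{1,2\}$ is tight, and each of $N_3,N_4$ contains at most one pair
of $\Pi_{12}$. By Lemmas~\ref{lem:route} and~\ref{lem:tight}, $N_3=N_4$,
and this triple has no two alike pairs outside $\Pi_{12}$. So
$N_1=\{a,b,c\}$ and $N_3=\{a,b,d\}$, where exactly one of $da,db$ is an
edge. Now $\{3,4\}$ is tight as well. By symmetry, we may assume that $ca$
is an edge and $cb$ is not.

If $db$ is a nonedge, Lemma~\ref{lem:route} gives a route for $\{2,4\}$
with $e_2,e_4\notin\{cb,db\}$. The choice $k_1=k_3=a$ then contradicts
Lemma~\ref{lem:open}. So $db$ is an edge and $da$ is not. With $R$ the
link from $c$ to $d$, we have one of the following routings.
\begin{center}\small
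\begin{tabular}{llll}
\toprule
Condition&$k_1,k_2,k_3,k_4$&$e_1,e_2,e_3,e_4$&Paths\\\midrule
$ab$ an edge&$a,b,b,a$&$cb,ca,da,db$&$ab$ and $acRdb$\\
$ab$ a nonedge&$a,c,a,b$&$cb,ab,db,da$&$a$ and $cRdb$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Case 2: $N_1=N_2=\{a,b,c\}$, and this triple contains no edge.}
Suppose that $N_3,N_4$ are overlapping triangles, or that they have the
same unique nonedge. Then $\{3,4\}$ is tight, and $N_1$ contains at most
one pair of $\Pi_{34}$. This contradicts Lemmas~\ref{lem:route}
and~\ref{lem:tight}.

So the triangles are edge-disjoint. By Hall's theorem, $(*)$ holds unless
neither of $N_3,N_4$ is a triangle and all their nonedges lie in $N_1$.
Each of them then has a unique nonedge, and these nonedges differ. Thus we
may write $N_3=\{a,b,d\}$ and $N_4=\{a,c,d'\}$, with edges
$da,db,d'a,d'c$. We have one of the following routings.
\begin{center}\small
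\begin{tabular}{llll}
\toprule
Condition&$k_1,k_2,k_3,k_4$&$e_1,e_2,e_3,e_4$&Paths\\\midrule
$d\ne d'$&$a,c,b,a$&$bc,ab,da,d'c$&$adb$ and $cd'a$\\
$d=d'$&$b,c,b,a$&$ac,ab,da,dc$&$b$ and $cda$\\
\bottomrule
\end{tabular}
\end{center}

In the remaining cases the four triples are distinct.

\emph{Case 3: no set of four vertices contains three triples.}
If $\{1,2\}$ is tight, then neither $N_3$ nor $N_4$ lies in $N_1\cup N_2$.
Each therefore contains at most one pair of $\Pi_{12}$, contrary to
Lemmas~\ref{lem:route} and~\ref{lem:tight}. So no $\{i,j\}$ is tight, and
a triple that overlaps another has exactly one edge. Such a triple is
determined by its two nonedges. For $t\le4$, any $t$ distinct two-element
sets have at least $t$ elements in their union. Hall's theorem now
gives $(*)$.

\emph{Case 4: a set $W$ of four vertices contains all the triples.}
Any two vertices $x,y\in W$ are joined by a link $R_{xy}$ that avoids the
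rest of $W$. Take $R_{xy}=xy$ if this is an edge. If $W=\{a,b,c,d\}$ has
the single nonedge $ab$, use the paths $acbd$ and $adc$. They form a
routing in which the triples $abc,abd,acd,bcd$ have the remaining pairs
$bc,ab,cd,bd$.

Otherwise take a cyclic order $x_1,x_2,x_3,x_4$ of $W$. Give the triple
$\{x_i,x_{i+1},x_{i+2}\}$ the remaining pair $x_ix_{i+1}$. We must pair up
the four vertices of $W$. If $W$ is a clique, use $x_1x_2x_3x_4$ and
$x_2x_4x_1x_3$. If $W$ contains at most four edges, choose the order so
that the two diagonals include as many edges as possible. Then at most two
remaining pairs are edges. If none is, then $(*)$ holds. Otherwise rotate
the order so that $x_1x_2$ is an edge, and the second edge, if any, is
$x_2x_3$ or $x_3x_4$. If $x_2x_3$ is an edge, use $x_1x_2x_3$ and
$R_{x_2x_4}$. If not, use $x_1x_2$ and $R_{x_3x_4}$.

\emph{Case 5: $N_1=\{a,b,c\}$, $N_2=\{a,b,d\}$, $N_3=\{a,c,d\}$, and $N_4$
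is not contained in $W=\{a,b,c,d\}$.}
Then $N_4$ contains at most one pair of vertices of $W$. By symmetry, $ac$
and $ad$ are alike.

Suppose that they are nonedges. If $bc,bd$ are nonedges too,
Lemma~\ref{lem:route} gives a route for $\{3,4\}$ with
$e_3,e_4\notin\{bc,bd\}$. Put $k_1=k_2=a$. Otherwise we may assume that
$bd$ is an edge. Lemma~\ref{lem:route} gives a route for $\{1,4\}$ with
$e_1,e_4\notin\{ac,ad,bd\}$. Put $k_2=b$ and $k_3=d$. Both choices
contradict Lemma~\ref{lem:open}.

So $ac,ad$ are edges, and $\{1,2\}$ is tight. If $N_4$ overlaps $N_3$,
then $\{3,4\}$ is tight, and each of $N_1,N_2$ contains just one pair of
$\Pi_{34}$. This contradicts Lemmas~\ref{lem:route} and~\ref{lem:tight}.
Hence $|N_3\cap N_4|\le1$.

We find a route for $\{3,4\}$ with $e_3=cd$ and $e_4\not\subseteq W$. This
will contradict Lemma~\ref{lem:tight}. Define the starts of $N_4$ as in
the proof of Lemma~\ref{lem:route}, allowing two pairs not contained in
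$W$. As starts of $N_3$ take $adc,acd$ if $cd$ is an edge, and $ac,ad$
otherwise. Their exits are $c,d$. Choose a link with exits at both ends, a
trivial one if possible. With the two starts it forms the required route,
unless it is nontrivial and both starts contain a common vertex $v$.

In that event, $v$ has a neighbor in $N_4\setminus N_3$. If $v=a$, then
$v$ lies in four triples and $d_D(v)\ge3$, contrary to \eqref{eq:degree}.
So we may assume that $v=c$. The start in $N_3$ is then $acd$. Also $c$ is
not an exit of $N_4$, so by \eqref{eq:middle} it has two neighbors in
$N_4$. Thus $c$ lies in three triples and $d_D(c)\ge4$, again contrary
to \eqref{eq:degree}.
\end{proof}

\section{Three equal triples}\label{sec:equal}
In this section we suppose that $N_1=N_2=N_3=N$. If the frame is a wheel,
number the first three roots so that $u_3$ is opposite $u_4$ on the rim,
and let $[12]$ be the path formed by the branches from $u_1$ and $u_2$ to
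the center. In both kinds of frame we then have five internally disjoint
paths
\[
 [12],\quad[13],\quad[14],\quad[23],\quad[24]
\]
between the corresponding roots. None has a root in its interior.

\subsection{Suppressing two vertices of the triple}
\begin{lemma}\label{lem:chain}
The triple $N$ is not a triangle, and no cycle of $D$ contains two
vertices of $N\cap N_4$.
\end{lemma}
\begin{proof}
Write $N=\{p,q,s\}$. Suppose that $N$ is a triangle. Extend the links from
$p$ and $q$ to $N_4$ to paths $L_p,L_q$ ending at $u_4$. Take the cycles
\[
 u_4[41][12][23]u_3\,s\,q\,p\,L_p\,u_4,\qquad
 u_4[42]u_2\,s\,p\,u_3[31]u_1\,q\,L_q\,u_4.
\]
Suppose instead that $p,q\in N_4$ lie on a cycle of $D$. Let $R,R'$ be its
two arcs from $p$ to $q$, where $R'$ avoids $s$. Take the cycles
\[
 p\,R\,q\,u_1[13][32][24]u_4\,p,\qquad
 p\,R'\,q\,u_4[41][12]u_2\,s\,u_3\,p.
\]
In each case the two cycles are edge-disjoint, and both pass through
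$u_1,p,u_2,q$. They use the edge $su_3$, but no edge of the path
\[
 s\,u_1\,p\,u_2\,q\,u_3.
\]
After their edges are deleted, the four internal vertices of this path
have degree two. Suppressing them restores the edge $su_3$ and gives a
simple graph. This contradicts Lemma~\ref{lem:delete}.
\end{proof}

\begin{lemma}\label{lem:one}
We have $|N\cap N_4|\le1$.
\end{lemma}
\begin{proof}
Suppose not, and let $B$ be the block in Theorem~\ref{thm:structure}(b).
By Lemma~\ref{lem:chain}, it contains at most one vertex of $N\cap N_4$.
Hence $N=\{p,q,s\}$ and $N_4=\{p,q,r\}$, where $r\ne s$, $p\notin V(B)$,
and $q,r,s\in V(B)$. By \eqref{eq:degree}, $d_D(q)\le2$. As $q$ has two
neighbors in $B$, the pair $pq$ is a nonedge. Also $p$ has at most one
neighbor in $B$.

Put $(k_1,k_2,k_3)=(p,q,s)$. The remaining pairs are $sq,sp,pq$. We
complete this choice to a routing.

Suppose that $rp$ is a nonedge, and put $k_4=q$. Take a cycle $C$ of $B$
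through $s$ and $q$, using $sq$ if this is an edge. Take a shortest path
from $p$ to $C$. It is $ps$ if that is an edge. Continue it to $q$ along
one of the two $s$--$q$ arcs of $C$, avoiding the edge $sq$. Use the other
arc as the second path.

Now suppose that $rp$ is an edge, so that $sp$ is not. As one path, take a
shortest $s$--$q$ path in $B-r$. If $rq$ is a nonedge, put $k_4=p$ and add
the trivial path $p$. Otherwise put $k_4=q$ and add $prq$.

Each choice gives a routing, contrary to Lemma~\ref{lem:cycles}.
\end{proof}

\subsection{Suppressing one vertex of the triple}
\begin{proposition}\label{prop:nothree}
No three of $N_1,N_2,N_3,N_4$ are equal.
\end{proposition}
\begin{proof}
Suppose that $N_1=N_2=N_3=N$, as above. By Lemma~\ref{lem:one}, $N$ and
$N_4$ have no common pair. If $N$ contains no edge, then $(*)$ holds. By
Lemma~\ref{lem:chain}, we may therefore write $N=\{a,b,c\}$ so that the
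edges in $N$ form the path $P=bc$ or $P=bac$. Let $L_a,L_b,L_c$ be the
links from $a,b,c$ to $N_4$, with last vertices $a',b',c'$. At most one is
trivial, so we may assume that $b'\ne b$. If $bb'$ is an edge, take
$L_b=bb'$.

Put $(k_1,k_2,k_3)=(b,c,a)$. Each of the three remaining pairs is a
nonedge or an edge of $P$. If $b'c'$ is a nonedge, then $P$ and $L_a$ form
a routing. So $b'c'$ is an edge. If $a'b'$ or $a'c'$ is an edge, extend
$L_a$ by $a'b'c'$ or $a'c'b'$ to get a routing. So both are nonedges.

An $a$--$c'$ path in $D-E(P)$ would now complete a routing, with $k_4=c'$.
Hence there is none. Both $b$ and $c$ are joined to $c'$ in $D-E(P)$.
Since $D$ is connected, it follows that $P=bac$. Moreover,
\begin{equation}\label{eq:apart}
 \text{$D-E(P)$ has no path from $a$ to $b$.}
\end{equation}
Let $w$ be the second vertex of the path $aL_aa'u_4$. The six neighbors of
$a$ are $u_1,u_2,u_3,b,c,w$.

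Now put $(k_1,k_2,k_3,k_4)=(c,a,a,c')$. Apply the first assertion of
Lemma~\ref{lem:cycles} to the paths $ca$ and $abL_bb'c'$, and delete the
edges of the two cycles. The vertices $u_1,u_2,u_4,a$ then have degree
two. Suppressing them has the following effect.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Condition&Suppressed paths&New edges\\\midrule
$w\ne u_4$&$bu_1aw$,\ \ $bu_2c$,\ \ $a'u_4b'$&$bw$,\ \ $bc$,\ \ $a'b'$\\
$w=u_4$&$bu_1au_4b'$,\ \ $bu_2c$&$bb'$,\ \ $bc$\\
\bottomrule
\end{tabular}
\end{center}
In each row the new edges are distinct, since the links are disjoint and
$b'\ne b$. The pairs $bc$ and $a'b'$ are nonedges of $G$. In the first
row, $bw$ is a nonedge by \eqref{eq:apart}. In the second row, $bb'$ is a
nonedge or was deleted with $L_b$. So the resulting graph is simple,
contrary to Lemma~\ref{lem:delete}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
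\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the theorem is false, and take $G$ from
Lemma~\ref{lem:regular}. Section~\ref{sec:structure} gives a connected
subgraph $D$, a frame outside it, and four triples in $D$. Three of the
triples are equal by Proposition~\ref{prop:three}. This is ruled out by
Proposition~\ref{prop:nothree}.
\end{proof}

Bondy~\cite{Bondy} conjectured that every $2$-edge-connected graph $G$ has
a family of at most $|V(G)|-1$ cycles covering each edge exactly twice.
The second part of the corollary is a case of this conjecture.

\begin{corollary}\label{cor:multi}
Every even loopless multigraph $M$ with $\Delta(M)\le6$ satisfies
$\cd(M)\le\floor{(|V(M)|+\mu(M)-1)/2}$. Every even graph $G$ with
$\Delta(G)\le6$ has a family of at most $|V(G)|-1$ cycles covering each
edge exactly twice.
\end{corollary}
\begin{proof}
For the first statement, subdivide all but one edge in each parallel class
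and apply Theorem~\ref{thm:main}. For the second, take each cycle of a
smallest cycle decomposition twice.
\end{proof}

\end{document}
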